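\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cost}{\operatorname{cost}}

\title[A short proof of Thomassen's conjecture]{A short proof of Thomassen's conjecture on highly connected subgraphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15; Secondary 05C40}

\begin{document}

\begin{abstract}
Let $g(k,m)$ denote the smallest chromatic number that forces a $(k+1)$-connected subgraph of chromatic number at least $m$. We give a short, self-contained proof that
\[
 g(k,m)\le \max(m+2k-2,\,3k)
\]
whenever $k\ge1$ and $m\ge2$. This contains the theorem of Polavarapu, which has $3k+1$ in place of $3k$, and hence Thomassen's conjecture that $g(k,k+1)\le 3k+1$. One elementary lemma on list coloring replaces both the recoloring procedure of Nguyen and the Hall-type analysis built on it.
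\end{abstract}

\maketitle

\section{Introduction}

\noindent Graphs in this paper are finite and simple. A \emph{cutset} is a possibly empty set of vertices whose deletion leaves a disconnected graph, and a graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and no cutset of size at most $k$. Given integers $k\ge1$ and $m\ge2$, write $g(k,m)$ for the smallest $n$ with the following property: if $\chi(G)\ge n$, then some $(k+1)$-connected subgraph $H$ of $G$ has $\chi(H)\ge m$. The interest in this function goes back to a statement of Thomassen, whose published proof was flawed.

\begin{conjecture}[Thomassen~\cite{Thomassen}, 1983]
\label{conj:thomassen}
The inequality $g(k,k+1)\le 3k+1$ holds for each $k\ge1$.
\end{conjecture}

\noindent That $g(k,m)$ is finite was shown by Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{AKSST}, with the upper bound $\max(m+10k^2,100k^3+1)$. Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} made the dependence on $k$ quadratic, and Penev, Thomass\'e, and Trotignon~\cite{PTT} reached
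\[
 g(k,m)\le\max(m+2k-2,\,2k^2+1).
\]
The first linear bound, $g(k-1,k)\le 7k+1$, is due to Gir\~ao and Narayanan~\cite{GN}. Nguyen~\cite{Nguyen} gave a short proof of $g(k,m)\le\max(m+2k-1,4k-1)$, and a considerably longer proof of
\[
 g(k,m)\le\max\left(m+2k-2,\,\left\lceil\tfrac{49}{16}k\right\rceil\right).
\]
Polavarapu~\cite{Polavarapu} then settled Conjecture~\ref{conj:thomassen} by showing that
\[
 g(k,m)\le\max(m+2k-2,\,3k+1).
\]
That proof runs Nguyen's longer argument up to its last stage, and finishes by checking Hall's condition for the sets that are still uncolored. We give a direct proof, which also saves one color.

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $m\ge2$ be integers. Then
\[
 g(k,m)\le\max(m+2k-2,\,3k).
\]
In particular, $g(k,k+1)\le g(k,k+2)\le 3k$.
\end{theorem}

\subsection*{Proof strategy}
We use the method of templates, which originates in~\cite{CPST} and was developed in~\cite{GN} and~\cite{Nguyen}. One takes a minimal subgraph on which some cheap set of coloring constraints cannot be satisfied. A short known argument shows that this subgraph has no small cutset. The difficulty in~\cite{Nguyen,Polavarapu} lies in showing that its chromatic number is large.

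\medskip\noindent Our contribution is Lemma~\ref{lem:list}, which handles this step. It says that an $a$-colorable graph can be colored from a palette of $a+b-1$ colors, provided each vertex forbids at most $a$ colors and there are fewer than $ab$ prohibitions in all. The earlier proofs cut the color classes into pieces, measured against the fixed threshold $k$, and then match pieces to colors. In our lemma the threshold $a$ decreases along with the number of classes. This lets us color one whole class, discard the colors used, and apply induction.

\subsection*{Organization}
Section~\ref{sec:templates} defines templates and reproves Nguyen's connectivity lemma. Section~\ref{sec:chromatic} contains the list coloring lemma and the resulting bound on the chromatic number. The two are combined in Section~\ref{sec:proof}. No outside result is used in the proof.

\section{Templates and minimal obstructions}
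\label{sec:templates}

\noindent The definitions and the argument in this section are those of Nguyen~\cite[Sections~2 and~3]{Nguyen}, who adapted them from~\cite{GN}. Fix an integer $k\ge1$ and a finite set $C$ of colors.

\begin{definition}[Template]
A template $T=(S,c,F)$ on a graph $H$ consists of a set $S\subseteq V(H)$, a proper coloring $c:S\to C$ of $H[S]$, and a set $F(v)\subseteq C$ of forbidden colors for each $v\in V(H)\setminus S$. A coloring $V(H)\to C$ \emph{respects} $T$ if it is proper, agrees with $c$ on $S$, and gives each $v\notin S$ a color outside $F(v)$.
\end{definition}

\noindent The \emph{cost} of a set $Z\subseteq V(H)$ under $T$ is
\[
 \cost(Z)=k|Z\cap S|+\sum_{v\in Z\setminus S}|F(v)|.
\]
Call $T$ \emph{cheap} if $\cost(V(H))<2k^2$ and $|F(v)|\le k$ for all $v\notin S$. A cheap template restricts to a cheap template on any induced subgraph.

\begin{definition}[$C$-inextensible]
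A \emph{witness} for $H$ is a cheap template on $H$ that no coloring respects. We call $H$ \emph{$C$-inextensible} if it has a witness, and \emph{minimal $C$-inextensible} if moreover no proper induced subgraph of $H$ has one.
\end{definition}

\begin{lemma}[Connectivity, Nguyen~\cite{Nguyen}]
\label{lem:connectivity}
If $|C|\ge3k-1$, then a minimal $C$-inextensible graph $H$ has no cutset of size at most $k$.
\end{lemma}

\begin{proof}
Take a witness $T=(S,c,F)$ with $|S|$ as large as possible. We first claim that $|F(v)|\le k-1$ for all $v\notin S$. If $|F(v)|=k$, then $k|S|+k<2k^2$, so $|S|\le2k-2$ and $|c(S)\cup F(v)|\le3k-2<|C|$. Moving $v$ into $S$, with a color outside $c(S)\cup F(v)$, leaves the cost unchanged and gives a witness with larger $S$. This proves the claim.

\medskip\noindent Suppose that $V(H)$ has a partition into sets $A,X,B$ such that $|X|\le k$, the sets $A$ and $B$ are nonempty, and no edge joins $A$ to $B$. Since $\cost(A)+\cost(B)<2k^2$, we may assume that $\cost(B)<k^2$. We obtain a contradiction by finding a coloring that respects $T$.

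\medskip\noindent\textit{Case 1: $B\subseteq S$.}
Delete a vertex $u\in B$, and add $c(u)$ to $F(x)$ for every $x\in X\setminus S$. The total cost changes by at most $|X|-k\le0$, and by the claim every forbidden set still has size at most $k$. The new template on $H-u$ is therefore cheap, and by minimality some coloring respects it. All neighbors of $u$ lie in $S\cup X$, and none of them has received the color $c(u)$. Giving $u$ this color yields a coloring that respects $T$.

\medskip\noindent\textit{Case 2: $B\not\subseteq S$.}
By minimality, $H_1=H-(B\setminus S)$ has a coloring $\varphi$ respecting the restriction of $T$. On $H_2=H-A$, form the template that precolors $X\cup(B\cap S)$ according to $\varphi$ and keeps the forbidden sets on $B\setminus S$. Its total cost is $k|X|+\cost(B)<2k^2$, so by minimality some coloring $\psi$ of $H_2$ respects it. The colorings $\varphi$ and $\psi$ agree on $V(H_1)\cap V(H_2)=X\cup(B\cap S)$, and every edge of $H$ lies in $H_1$ or in $H_2$. Together they form a coloring that respects $T$.
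\end{proof}

\section{Coloring with few forbidden colors}
\label{sec:chromatic}

\noindent The next lemma involves neither $k$ nor precolored vertices. Given forbidden sets $F(v)$, we call $w(P)=\sum_{v\in P}|F(v)|$ the \emph{weight} of a vertex set $P$.

\begin{lemma}[List coloring lemma]
\label{lem:list}
Let $a,b\ge1$ be integers, let $H$ be a graph with $\chi(H)\le a$, and let $D$ be a set of at least $a+b-1$ colors. Suppose that sets $F(v)\subseteq D$ satisfy
\[
 |F(v)|\le a\quad(v\in V(H))
 \qquad\text{and}\qquad
 w(V(H))<ab.
\]
Then $H$ has a proper coloring in which each vertex $v$ receives a color from $D\setminus F(v)$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. At each step we color some vertices and delete them, and we remove the colors just used from $D$ and from all forbidden sets. It then suffices to color what remains. Put $W=w(V(H))$.

\medskip\noindent Suppose first that $|F(v)|=a$ for some $v$. Then $a\le W<ab$, so $b\ge2$ and $|D|>a$. Give $v$ a color from $D\setminus F(v)$. At least $a+b-2$ colors remain, and the remaining weight is less than $a(b-1)$, so induction applies with the pair $(a,b-1)$.

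\medskip\noindent We may now assume that $|F(v)|\le a-1$ for every $v$. If $a=1$, there are no edges and no forbidden colors, and we are done; so let $a\ge2$. Partition $V(H)$ into $a$ stable sets, possibly empty, and let $P$ be one of largest weight. Choose a color $\gamma\in D$ that is forbidden at as few vertices of $P$ as possible, say at $q$ of them. These two choices give
\[
 w(P)\ge W/a
 \qquad\text{and}\qquad
 w(P)\ge q|D|\ge q(a+b-1).
\]
Give each of these $q$ vertices any color not forbidden at it, which is possible as $|D|\ge a$, and give $\gamma$ to the rest of $P$. This uses at most $q+1$ colors, so at least $(a-1)+(b-q)-1$ colors remain. The graph $H-P$ is $(a-1)$-colorable, and its forbidden sets have size at most $a-1$. Its weight is at most $W-w(P)$, and
\[
\begin{aligned}
 W-w(P)&\le\tfrac{a-1}{a}\,W<(a-1)b &&\text{if }q=0,\\
 W-w(P)&<ab-q(a+b-1)=(a-1)(b-q)-(q-1)b &&\text{if }q\ge1.
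\end{aligned}
\]
In both cases $0\le W-w(P)<(a-1)(b-q)$. In particular $b-q\ge1$, and induction applies with the pair $(a-1,b-q)$.
\end{proof}

We apply the lemma to the vertices that a template leaves uncolored. Simply discarding the colors of $S$ would fall one short of the bound we want. The three cases below each recover that one color; the third uses Nguyen's observation that a color of $S$ can be reused inside its own color class.

\begin{theorem}[Chromatic number]
\label{thm:chromatic}
If $|C|\ge3k-1$, then every $C$-inextensible graph $H$ has $\chi(H)\ge|C|-2k+3$.
\end{theorem}

\begin{proof}
Put $r=|C|-2k+2$, so that $r\ge k+1$. Assume that $\chi(H)\le r$, and let $T=(S,c,F)$ be any cheap template on $H$. We show that some coloring respects $T$.

\medskip\noindent Let $t=2k-|S|$. Since $T$ is cheap, $w(V(H)\setminus S)<kt$, and in particular $t\ge1$. The palette $D=C\setminus c(S)$ satisfies
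\[
 |D|\ge|C|-|S|=r+t-2.
\]
In each case we apply Lemma~\ref{lem:list} with the palette $D$ and the forbidden sets $F(v)\cap D$. These have size at most $k\le r-1$, and their total weight $W$ is less than $kt$. As $D$ avoids $c(S)$, the coloring obtained does not conflict with $c$.

\medskip\noindent\textit{Case 1: $c$ is not injective.}
Then $|D|\ge r+t-1$ and $W<rt$. Apply the lemma to $H-S$ with $(a,b)=(r,t)$.

\medskip\noindent\textit{Case 2: $c$ is injective, and every color of $c(S)$ lies in some $F(v)$.}
Intersecting the forbidden sets with $D$ has then lowered the total weight by at least $|S|=2k-t$. Hence
\[
 0\le W<kt-(2k-t)=(k+1)(t-1)-(k-1)\le r(t-1),
\]
and so $t\ge2$. Apply the lemma to $H-S$ with $(a,b)=(r,t-1)$.

\medskip\noindent\textit{Case 3: $c$ is injective, and for some $u\in S$ the color $c(u)$ lies in no $F(v)$.}
Let $P$ be the class containing $u$ in a proper $r$-coloring of $H$, and give the color $c(u)$ to all of $P\setminus S$. This creates no conflict, because $P$ is stable and $u$ is the only vertex of $S$ with that color. The graph $H-(S\cup P)$ is $(r-1)$-colorable, and its weight is less than $kt\le(r-1)t$. Apply the lemma to it with $(a,b)=(r-1,t)$.

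\medskip\noindent Thus $H$ has no witness, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\chi(G)\ge\max(m+2k-2,3k)$, and take a set $C$ of $\chi(G)-1\ge3k-1$ colors. The template with no precolored vertices and no forbidden colors is a witness for $G$. So $G$ has a minimal $C$-inextensible induced subgraph $H$, and Theorem~\ref{thm:chromatic} gives
\[
 \chi(H)\ge\chi(G)-2k+2\ge\max(m,k+2).
\]
In particular $H$ has at least $k+2$ vertices. By Lemma~\ref{lem:connectivity} it has no cutset of size at most $k$, so it is $(k+1)$-connected.
\end{proof}

\begin{remark}
Theorem~\ref{thm:chromatic} answers a question raised by Nguyen after~\cite[Lemma~4.1]{Nguyen}, and Theorem~\ref{thm:main} rules out the possibility $g(k,k+1)=3k+1$ left open in~\cite{Polavarapu}. Two examples from~\cite{Nguyen} show that these templates can give nothing better. When $|C|=3k-2$, the star with $2k-1$ leaves is $C$-inextensible: precolor the leaves distinctly, and forbid the other $k-1$ colors at the center. When $|C|\ge 2k-1$, so is the complete join of a stable set of size $2k-1$ and a clique of size $|C|-2k+2$, which has chromatic number $|C|-2k+3$. The construction of~\cite{AKSST} gives $g(k,k+1)\ge2k+1$, as noted in~\cite{Nguyen}, and we do not know where between $2k+1$ and $3k$ the true value lies.
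\end{remark}

\end{document}
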